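\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\diag}{{\rm diag}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\title{Optimal Wiretap Lattices \\ Need Not Be Well-Rounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In lattice coset coding for wiretap channels, the standard bounds on the eavesdropper's success are governed by the flatness factor of the coarse lattice, or by its average over the fading. It has been proposed to minimize these quantities among well-rounded lattices, whose shortest vectors span the space. We show that this restriction can exclude the optimum, on Gaussian as well as on fading channels. For the Gaussian channel in dimension $9$ and all sufficiently large noise, we determine the unique optimal lattice. It has only two shortest vectors, and every well-rounded lattice is worse by a factor exponential in the noise variance. For fast Rayleigh fading with sufficiently many eavesdropper antennas, we obtain a counterexample in dimension $2$.
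\end{abstract}

\section{Introduction}

In a wiretap channel \cite{wyner}, Alice wants to reach Bob while keeping her message from Eve. Lattice coset codes do this with two lattices $\Lambda_e\subset\Lambda_b$ in $\RR^n$: the message selects a coset of $\Lambda_e$, and a random point of that coset is sent. On the Gaussian channel, Eve's probability of correct decision \cite{OSB} and her information \cite{LLBS} are bounded in terms of the flatness factor of $\Lambda_e$. Criteria for fading channels are obtained by averaging over Eve's channel \cite{icc,BO}.

These criteria are hard to minimize over all lattices. Write $\lambda_1\le\dots\le\lambda_n$ for the successive minima, and call a lattice \emph{well-rounded} if $\lambda_1=\lambda_n$. It was proposed in \cite{GTKH,DKAGKH} to search for $\Lambda_e$ among well-rounded lattices, see also the survey \cite{FHN}. This raises the question of whether the optimal lattice is always well-rounded. The known solutions of the Gaussian problem support a positive answer: the minimizer is well-rounded at every noise level for $n=2$ \cite{Mont}, for $n=3,4$ \cite{LW3,LW4}, and for $n=8,24$ \cite{CKMRV}.

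We prove that the answer is negative. For the Gaussian channel with $n=9$ and large noise variance $\sigma^2$, the optimal lattice of volume one satisfies
\[
\lambda_2/\lambda_1\to\sqrt2\qquad(\sigma\to\infty),
\]
and its flatness factor is exponentially smaller than that of any lattice with $\lambda_1=\lambda_2$ (Theorem \ref{thm:gauss}). For fast Rayleigh fading with $n=2$, the criterion is
\[
\min_{\Lambda_e}\sum_{x\in\Lambda_e\setminus\{0\}}\frac{1}{[(1+\gamma_ex_1^2)(1+\gamma_ex_2^2)]^{n_e+1/2}},
\]
where $n_e$ is Eve's number of antennas and $\gamma_e$ her signal-to-noise ratio (SNR). For every large $n_e$, we give an SNR and a lattice which beats all well-rounded lattices at that SNR (Theorem \ref{thm:fading}).

The link between steep lattice energies and densest packings, which we use for the Gaussian channel, goes back to Ryshkov \cite{Rysh}, see also Sarnak and Str\"ombergsson \cite{SS}. Theorem \ref{thm:gauss} further relies on the computer-assisted solution of the lattice packing problem in dimension $9$ by Dutour Sikiri\'c and van Woerden \cite{DW}. A related counterexample, to the conjecture that densest packings minimize the height of flat tori, is due to Gargava \cite{Garg}. Theorem \ref{thm:fading} uses no computer classification.

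Section \ref{sec:gauss} treats the Gaussian channel and Section \ref{sec:fading} the fading channel. An oscillating sum needed in the latter is evaluated in the Appendix.

\section{Gaussian Channels}
\label{sec:gauss}

Suppose that Eve observes $z=x+v$, where $v$ has independent $\mathcal N(0,\sigma^2)$ entries. We normalize $\vol(\Lambda_e)=1$. Her probability of correct decision satisfies \cite{OSB}
\begin{equation}\label{eq:pce}
P_{c,e}\le\frac{\vol(\Lambda_b)}{(2\pi\sigma^2)^{n/2}}\sum_{x\in\Lambda_e}e^{-\|x\|^2/2\sigma^2}
=\frac{1+\epsilon_{\Lambda_e}(\sigma)}{[\Lambda_b:\Lambda_e]},
\end{equation}
where $\epsilon_{\Lambda}(\sigma)$ is the flatness factor. By Poisson summation,
\begin{equation}\label{eq:flat}
\boxed{\epsilon_\Lambda(\sigma)=E_t(\Lambda^*),\qquad E_t(M)=\sum_{w\in M\setminus\{0\}}e^{-t\|w\|^2},\qquad t=2\pi^2\sigma^2,}
\end{equation}
with $\Lambda^*$ the dual lattice. From now on all lattices have volume one. Let $m(M)=\lambda_1(M)^2$, and let $\mu_n=\max_M m(M)$ be the Hermite constant. We use Mahler's criterion: for $c>0$, the lattices with $m(M)\ge c$ form a compact set \cite{Cassels}.

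\begin{lem}\label{lem:conv}
For every $t>0$, the function $E_t$ attains its minimum. There is a constant $C_n$ such that for $t\ge1$ every minimizer $M$ satisfies $m(M)\ge\mu_n-C_n/t$.
\end{lem}
\begin{IEEEproof}
The multiples of a shortest vector give $E_t(M)\ge2\sum_{k\ge1}e^{-tk^2m(M)}$, which tends to infinity as $m(M)\to0$. Since $E_t$ is continuous, a minimizer exists by Mahler's criterion. If $m(M_0)=\mu_n$ and $M$ is a minimizer, then
\[
2e^{-tm(M)}\le E_t(M)\le E_t(M_0)\le e^{-(t-1)\mu_n}E_1(M_0).
\]
Taking logarithms gives the claim.
\end{IEEEproof}

Suppose now that the lattice $M_0$ with $m(M_0)=\mu_n$ is unique up to isometry, and let $S$ be its set of shortest vectors. By Voronoi's theorem \cite{Martinet}, $M_0$ is perfect and eutactic. That is, the matrices $ww^T$, $w\in S$, span the symmetric matrices, and $\sum_{w\in S}c_www^T=I$ for some $c_w>0$.

Let $\mathcal S_0$ be the space of symmetric matrices of trace zero, with the Frobenius norm. For $0\ne B\in\mathcal S_0$, the numbers $w^TBw$, $w\in S$, are not all zero, and $\sum c_ww^TBw=0$. By compactness of the unit sphere, there is thus $c>0$ with
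\begin{equation}\label{eq:eut}
\min_{w\in S}w^TBw\le-c\|B\|\qquad(B\in\mathcal S_0).
\end{equation}
The function
\[
g(B)=\sum_{w\in S}e^{-w^TBw}
\]
has a positive definite Hessian by perfection, and tends to infinity on $\mathcal S_0$ by (\ref{eq:eut}). It therefore has a unique minimizer $B_\infty\in\mathcal S_0$.

\begin{lem}\label{lem:local}
For all large $t$, the minimizer of $E_t$ is unique up to isometry. It equals $e^{B_t/2t}M_0$, where $B_t\in\mathcal S_0$ commutes with all automorphisms of $M_0$. As $t\to\infty$, we have $B_t\to B_\infty$ and $e^{t\mu_n}\min E_t\to g(B_\infty)$.
\end{lem}
\begin{IEEEproof}
By Lemma \ref{lem:conv}, Mahler's criterion and the uniqueness of $M_0$, minimizers converge to $M_0$ up to isometry as $t\to\infty$. By polar decomposition, each of them is isometric to $e^{A/2}M_0$ with $A\in\mathcal S_0$ and $\|A\|=o(1)$. For small $A$, (\ref{eq:eut}) gives
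\[
m(e^{A/2}M_0)\le\min_{w\in S}w^Te^Aw\le\mu_n-\tfrac c2\|A\|.
\]
Comparing with Lemma \ref{lem:conv}, we find that $B=tA$ lies in a closed ball $\mathcal B\subset\mathcal S_0$ centered at $0$ and independent of $t$. We take $\mathcal B$ large enough to contain $B_\infty$. On $\mathcal B$, consider
\[
g_t(B)=e^{t\mu_n}E_t(e^{B/2t}M_0)=\sum_{w\in M_0\setminus\{0\}}\exp\left(-t(w^Te^{B/t}w-\mu_n)\right).
\]
The terms with $w\in S$ converge in $C^2(\mathcal B)$ to those of $g$. The other vectors satisfy $\|w\|^2\ge\mu'$ for some $\mu'>\mu_n$. For large $t$, each of their terms is therefore bounded, together with its first two derivatives, by $C(1+\|w\|^4)e^{-c't\|w\|^2}$ with $c'>0$.

Hence $g_t\to g$ in $C^2(\mathcal B)$. For large $t$, the function $g_t$ is thus strictly convex on $\mathcal B$ and has a single minimizer $B_t$ there. This proves uniqueness and the two limits. Finally, $g_t(OBO^T)=g_t(B)$ for every automorphism $O$ of $M_0$, so that $OB_tO^T=B_t$.
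\end{IEEEproof}

We now specialize to $n=9$. The result of \cite{DW} that we need is that $\mu_9=2$, and that this value is attained, up to isometry, only by the laminated lattice $\Lambda_9$ scaled to volume one.

Let $E_8$ be the set of vectors in $\ZZ^8\cup(\ZZ+\frac12)^8$ with even coordinate sum, and let $e_1,\dots,e_8$ be the standard basis of $\RR^8$. For $a>0$ put
\[
M_a=\{(a(x+ke_1),\,a^{-8}k)~|~x\in E_8,\ k\in\ZZ\}.
\]
It has volume one. Since $E_8$ is self-dual, the dual of $M_a$ is
\begin{equation}\label{eq:La}
L_a=\{(y/a,\,a^8z)~|~y\in E_8,\ z\in y_1+\ZZ\}.
\end{equation}
We have $2e_1\in E_8$, and the shortest vectors of the coset $E_8+e_1$ are the $\pm e_i$. Hence $m(M_1)=2$. The shortest vectors of $M_1$ are the $240$ vectors $(r,0)$ with $r$ a root of $E_8$, and the $32$ vectors $(\pm e_i,\pm1)$. So $M_1$ is the unique densest lattice in dimension $9$.

\begin{thm}\label{thm:gauss}
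Let $n=9$ and $t=2\pi^2\sigma^2$. There are $\sigma_0,\delta>0$ such that the following holds for $\sigma\ge\sigma_0$, where limits refer to $\sigma\to\infty$.
\begin{enumerate}
\item Among lattices of volume one, the flatness factor has a unique minimizer up to isometry. It is $L_a$, with $\log a=(\log(15/7)+o(1))/(18t)$.
\item This lattice has exactly two shortest vectors, and $\lambda_2/\lambda_1\to\sqrt2$. In particular, it is not well-rounded.
\item Its flatness factor is
\[
\epsilon_{L_a}(\sigma)=\left(\frac{2160}{7}\left(\frac7{15}\right)^{2/9}+o(1)\right)e^{-2t},
\]
whereas every lattice $\Lambda$ of volume one with $\lambda_1=\lambda_2$ has $\epsilon_\Lambda(\sigma)\ge2e^{-(2-\delta)t}$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
The lattice $M_1$ is preserved by the sign change of the last coordinate. It is also preserved by the reflections in the roots $\pm e_i\pm e_j$, and these act irreducibly on $\RR^8$. A matrix of $\mathcal S_0$ which commutes with all these maps has the form $\diag(\alpha I_8,-8\alpha)$.

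By Lemma \ref{lem:local}, the minimizer of $E_t$ is thus $M_a$ with $a=e^{\alpha_t/2t}$, where $\alpha_t$ tends to the minimizer of
\[
g(\diag(\alpha I_8,-8\alpha))=240e^{-2\alpha}+32e^{7\alpha}.
\]
The latter is given by $e^{9\alpha}=15/7$, and the minimum value is $\frac{2160}{7}(\frac7{15})^{2/9}$. Together with (\ref{eq:flat}), this proves 1) and the first formula of 3).

In (\ref{eq:La}), the vectors with $y=0$ are the multiples of $(0,a^8)$. All others have squared length at least $2/a^2$, with equality for $y=e_1+e_2$ and $z=0$. For $a$ close to $1$ we therefore get $\lambda_1^2=a^{16}$ and $\lambda_2^2=2/a^2$, which proves 2).

Finally, the lattices with $\lambda_1(\Lambda)=\lambda_2(\Lambda)$ and $m(\Lambda^*)\ge1$ form a compact set. It contains no isometric copy of $L_1$, so $m(\Lambda^*)<2$ on it. Thus there is $\delta>0$ such that $m(\Lambda^*)\le2-\delta$ whenever $\lambda_1(\Lambda)=\lambda_2(\Lambda)$. We conclude using $\epsilon_\Lambda(\sigma)\ge2e^{-tm(\Lambda^*)}$.
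\end{IEEEproof}

The same lemma shows that $9$ is the first dimension in which well-roundedness fails for all large noise, and that it does hold in dimension $9$ when the noise is small.

\begin{prop}\label{prop:pos}
If $n\le8$ or $n=24$, then for large $\sigma$ the flatness factor is minimized only by the dual of the densest lattice, which is well-rounded. If $n=9$, the minimizer is well-rounded for small $\sigma$.
\end{prop}
\begin{IEEEproof}
For $n\le8$ and $n=24$, the densest lattice is unique. Up to scaling it is $\ZZ$, $A_2$, $A_3$, $D_4$, $D_5$, $E_6$, $E_7$, $E_8$ or the Leech lattice \cite{CS,CK}. In each case the automorphism group acts irreducibly on $\RR^n$, so $B_t=0$ in Lemma \ref{lem:local}. The span of the shortest vectors of the dual lattice is invariant under this group, hence equal to $\RR^n$.

For $n=9$ and small $\sigma$, (\ref{eq:pce}) shows that we must minimize $E_{1/2\sigma^2}(\Lambda)$. By the previous proof, the minimizer is $M_a$ with $a>1$ close to $1$. Since $a^2+a^{-16}<2a^2$, its shortest vectors are the $(\pm ae_i,\pm a^{-8})$, which span $\RR^9$.
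\end{IEEEproof}

\begin{remark}
The requirement $\Lambda_e\subset\Lambda_b$ does not change the conclusion. Fix any $\Lambda_b\subset\RR^9$ and any $\sigma\ge\sigma_0$, and round a basis of $kL_a$ to nearest points of $\Lambda_b$. As $k\to\infty$, the resulting sublattices, rescaled to volume one, converge to $L_a$. The well-rounded lattices form a closed set on which $\epsilon_\Lambda(\sigma)$ attains its minimum. So, at the same volume-to-noise ratio, these sublattices eventually beat every well-rounded lattice.
\end{remark}

\section{Fast Fading Channels}
\label{sec:fading}

Let now $n=2$, and suppose that Eve observes
\[
z_i=h_ix_i+v_i\in\CC^{n_e},\qquad i=1,2,
\]
and knows $h_1,h_2$. The real and imaginary parts of all entries of the $h_i$ and $v_i$ are independent centered Gaussians, of variance $\sigma_h^2$ and $\sigma^2$ respectively. Put $\gamma_e=\sigma_h^2/\sigma^2$ and $p=n_e+1/2$.

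After matched filtering, Eve sees the lattice $\diag(\|h_1\|,\|h_2\|)\Lambda_e$ in real Gaussian noise. Following \cite{icc,BO}, we apply the bound (\ref{eq:pce}) to this lattice and average it over the fading. The density of $\|h_i\|$ is proportional to $r^{2n_e-1}e^{-r^2/2\sigma_h^2}$, so
\[
\mathbb E\left[\|h_i\|e^{-\|h_i\|^2x^2/2\sigma^2}\right]=\mathbb E[\|h_i\|]\,(1+\gamma_ex^2)^{-p}.
\]
The averaged bound, or equivalently the average flatness factor, is thus an increasing affine function of
\begin{equation}\label{eq:F}
\boxed{F_p(\Lambda_e)=\sum_{x\in\Lambda_e\setminus\{0\}}q(x)^{-p},\qquad q(x)=5\left(x_1^2+\gamma_e^{-1}\right)\left(x_2^2+\gamma_e^{-1}\right).}
\end{equation}
The factor $5$ is only a convenient normalization.

\begin{thm}\label{thm:fading}
There is $\kappa\in(10^{-5},10^{-4}]$ such that, for every sufficiently large $n_e$ and for $\gamma_e=\sqrt5\,p/\kappa$, some lattice $\Lambda$ of volume one satisfies
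\[
F_p(\Lambda)<\inf\{F_p(\Lambda')~|~\Lambda'\text{ well-rounded of volume one}\}.
\]
\end{thm}

We fix $\kappa>0$ for now, set $\gamma_e=\sqrt5\,p/\kappa$, and let $p\to\infty$. Implied constants may depend on $\kappa$. With $N(x)=x_1x_2$, we have
\begin{equation}\label{eq:q}
q(x)=5N(x)^2+\frac{\sqrt5\,\kappa}{p}\|x\|^2+\frac{\kappa^2}{p^2}.
\end{equation}
We will see that good lattices lie very close to a one-parameter family built from the golden ratio $\phi=(1+\sqrt5)/2$. Let $\tau=2\log\phi$, and for $\theta\in\RR$ define
\[
g_k=5^{-1/4}\left(e^{\theta/2}\phi^k,\ e^{-\theta/2}(-\phi)^{-k}\right),\qquad k\in\ZZ.
\]
Since $g_{k+1}=g_k+g_{k-1}$, these vectors generate a lattice $G_\theta$, which has volume one. They satisfy
\[
N(g_k)=\frac{(-1)^k}{\sqrt5},\qquad\|g_k\|^2=\frac2{\sqrt5}\cosh(\theta+k\tau).
\]
We use two classical facts.
\begin{itemize}
\item The units of $\ZZ[\phi]$ are the $\pm\phi^k$. Hence every nonzero $x\in G_\theta$ other than the $\pm g_k$ has $|N(x)|\ge2/\sqrt5$.
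\item If a lattice of volume one has $|N(x)|\ge1/\sqrt5$ for all nonzero $x$, then it equals $G_\theta$ for some $\theta$. This is the equality case for the minimum of an indefinite binary quadratic form \cite[Ch.~II]{Cassels}.
\end{itemize}
The two shortest $g_k$ have squared length at most $\frac2{\sqrt5}\cosh\tau=3/\sqrt5$. By the first fact, nonzero vectors other than the $\pm g_k$ have $\|x\|^2\ge2|N(x)|\ge4/\sqrt5$. Therefore
\begin{equation}\label{eq:wr}
G_\theta\text{ is well-rounded if and only if }\theta\in\tau/2+\tau\ZZ.
\end{equation}

To describe nearby lattices, let
\[
U(\alpha,\beta)=c\begin{pmatrix}1&\beta\\ \alpha&1\end{pmatrix},\qquad c=(1-\alpha\beta)^{-1/2}.
\]
For $y=U(\alpha,\beta)x$ we have
\begin{equation}\label{eq:N}
N(y)=c^2\left[(1+\alpha\beta)N(x)+\alpha x_1^2+\beta x_2^2\right].
\end{equation}
Put $G_p(\theta,A,B)=U(\frac{\kappa A}{2p},\frac{\kappa B}{2p})G_\theta$. The limit of $F_p$ on these lattices will be expressed by
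\[
\Phi(\theta,A,B)=\sum_{k\in\ZZ}e^{-u_k-v_k},
\]
where
\[
u_k=\kappa(1+(-1)^kA)e^{\theta+k\tau},\qquad v_k=\kappa(1+(-1)^kB)e^{-\theta-k\tau}.
\]
This sum is infinite unless $|A|,|B|<1$. Suppose that $(\theta_p,A_p,B_p)\to(\theta,A,B)$, and let $y_k$ be the image of $g_k$ in $G_p(\theta_p,A_p,B_p)$. Then (\ref{eq:q}) and (\ref{eq:N}) give, for each fixed $k$,
\begin{equation}\label{eq:term}
q(y_k)=1+\frac{u_k+v_k+o(1)}{p},\qquad\text{hence}\qquad q(y_k)^{-p}\to e^{-u_k-v_k}.
\end{equation}

\begin{lem}\label{lem:upper}
If $|A|,|B|<1$, then $F_p(G_p(\theta,A,B))\to2\Phi(\theta,A,B)$.
\end{lem}
\begin{IEEEproof}
Let $\rho=\max(|A|,|B|)$, let $0\ne x\in G_\theta$, and let $y$ be its image. From (\ref{eq:N}), $|N(x)|\ge1/\sqrt5$ and the inequality $z^2\ge2z-1$, we get
\[
5N(y)^2\ge2\sqrt5\,|N(y)|-1\ge1-O(p^{-2})-\frac{\sqrt5\,c^2\rho\kappa}{p}\|x\|^2.
\]
Also $\|y\|^2\ge(1-O(1/p))\|x\|^2$ and $\|x\|^2\ge2/\sqrt5$. For large $p$, uniformly in $x$, (\ref{eq:q}) thus gives $q(y)\ge1+\kappa(1-\rho)\|x\|^2/p$. Consequently
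\[
q(y)^{-p}\le\left(1+\kappa(1-\rho)\|x\|^2/2\right)^{-2},
\]
which is summable over $G_\theta$. The terms with $x=\pm g_k$ converge by (\ref{eq:term}). Every other term tends to zero, since $q(y)\to5N(x)^2\ge4$. Dominated convergence concludes the proof.
\end{IEEEproof}

\begin{lem}\label{lem:lower}
Suppose that $F_p(\Lambda_p)$ is bounded along a sequence $p\to\infty$. Then there are $\theta\in\RR$ and $|A|,|B|<1$ such that, along a subsequence, $\Lambda_p\to G_\theta$ and $\liminf F_p(\Lambda_p)\ge2\Phi(\theta,A,B)$.
\end{lem}
\begin{IEEEproof}
Each term of (\ref{eq:F}) is bounded by the whole sum, so
\begin{equation}\label{eq:qlow}
q(x)\ge1-O(1/p)\qquad\text{for all }0\ne x\in\Lambda_p.
\end{equation}
In particular, $\lambda_1(\Lambda_p)$ is bounded away from zero, and a subsequence converges. By (\ref{eq:q}) and (\ref{eq:qlow}), the limit has $|N(x)|\ge1/\sqrt5$ for all nonzero $x$. It is thus some $G_\theta$.

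A matrix of determinant one near the identity is the product of some $U(\alpha,\beta)$ and a diagonal matrix. Hence $\Lambda_p=U(\alpha,\beta)G_{\theta_p}$, with $\theta_p\to\theta$ and $\alpha,\beta\to0$. We claim that $\alpha,\beta=O(1/p)$. Put
\[
b_k=(-1)^k\left(\alpha e^{\theta_p+k\tau}+\beta e^{-\theta_p-k\tau}\right).
\]
By (\ref{eq:N}), the image $y_k$ of $g_k$ satisfies $\sqrt5(-1)^kN(y_k)=c^2(1+\alpha\beta+b_k)$. For $k=-1,0,1$, (\ref{eq:qlow}) then gives
\[
b_k\ge-O(1/p+|\alpha\beta|).
\]
But $e^\tau+e^{-\tau}=3$, so $b_{-1}+3b_0+b_1=0$. The three lower bounds therefore imply $|b_k|=O(1/p+|\alpha\beta|)$ for these $k$. Solving for $\alpha$ and $\beta$ in terms of $b_0$ and $b_1$, we obtain $|\alpha|+|\beta|=O(1/p+|\alpha\beta|)$. Since $\alpha,\beta\to0$, the claim follows.

Thus $\Lambda_p=G_p(\theta_p,A_p,B_p)$ with $A_p,B_p$ bounded, and we may assume that they converge to $A,B$. Now (\ref{eq:term}) and Fatou's lemma give $\liminf F_p(\Lambda_p)\ge2\Phi(\theta,A,B)$. As this is finite, $|A|,|B|<1$.
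\end{IEEEproof}

It remains to show that, for a suitable $\kappa$, the values of $\theta$ in (\ref{eq:wr}) do not minimize $\Phi$. Let $\gamma$ be Euler's constant and put $\Phi_0=-\frac2\tau(\log\kappa+\gamma)$.

\begin{prop}\label{prop:osc}
There is $\kappa\in(10^{-5},10^{-4}]$ such that
\[
\Phi\left(0,\tfrac1{20},\tfrac1{20}\right)\le\Phi_0-1.9\cdot10^{-3},
\]
while
\[
\Phi(\theta,A,B)\ge\Phi_0-1.6\cdot10^{-4}
\]
for all $\theta\in\tau/2+\tau\ZZ$ and all $|A|,|B|<1$.
\end{prop}

The proof is in the Appendix.

\begin{IEEEproof}[Proof of Theorem \ref{thm:fading}]
Take $\kappa$ from Proposition \ref{prop:osc} and $\Lambda=G_p(0,\frac1{20},\frac1{20})$. By Lemma \ref{lem:upper},
\[
\lim F_p(\Lambda)\le2\Phi_0-3.8\cdot10^{-3}.
\]
Suppose that, for arbitrarily large $p$, some well-rounded lattice $\Lambda_p$ has $F_p(\Lambda_p)\le F_p(\Lambda)+10^{-3}$. We apply Lemma \ref{lem:lower} to this sequence. The limit $G_\theta$ is well-rounded, so $\theta\in\tau/2+\tau\ZZ$ by (\ref{eq:wr}). Then Proposition \ref{prop:osc} gives
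\[
\liminf F_p(\Lambda_p)\ge2\Phi_0-3.2\cdot10^{-4},
\]
a contradiction. Hence, for all large $p$, every well-rounded lattice $\Lambda'$ has $F_p(\Lambda')>F_p(\Lambda)+10^{-3}$.
\end{IEEEproof}

\section{Conclusion}

Restricting the coarse lattice of a wiretap code to be well-rounded can exclude the optimum. On the Gaussian channel at large noise, this is because the criterion selects the dual of a densest packing, and in dimension $9$ that dual has a single pair of shortest vectors. On the fading channel, it is because the best diagonal scaling of a golden-ratio lattice depends on the SNR.

Both results concern the standard design criteria, which bound Eve's probability of correct decision, and not that probability itself. The thresholds on $\sigma$ and $n_e$ are not explicit. We have not decided whether well-roundedness can fail for fast Rayleigh fading with a single antenna at Eve.

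\appendix

We prove Proposition \ref{prop:osc}. The oscillation of sums over a geometric progression, which we exploit here, was studied by Hardy \cite{Hardy}.

Let $\omega=\pi/\tau$, and define the real function of period $2\tau$
\[
P(\xi)=\frac1{2\tau}\sum_{m\ne0}\Gamma(im\omega)e^{-im\omega\xi}.
\]
For real $\xi,\zeta$, the function $f(s)=\exp(-e^{\xi+s})+\exp(-e^{\zeta-s})-1$ decays exponentially, together with its derivatives. Euler's integral for $\Gamma$ gives
\[
\int_\RR f(s)e^{i\nu s}ds=\Gamma(i\nu)e^{-i\nu\xi}+\Gamma(-i\nu)e^{i\nu\zeta}\qquad(\nu\ne0),
\]
and the limit of this expression at $\nu=0$ is $-\xi-\zeta-2\gamma$. By Poisson summation,
\begin{equation}\label{eq:poisson}
\sum_{j\in\ZZ}f(2j\tau)=-\frac{\xi+\zeta+2\gamma}{2\tau}+P(\xi)+P(\zeta).
\end{equation}

For $|A|,|B|<1$, we write
\[
e^{-u_k-v_k}=(e^{-u_k}+e^{-v_k}-1)+(1-e^{-u_k})(1-e^{-v_k}).
\]
The last product lies between $0$ and $\min(u_k,v_k)\le2\kappa e^{-|\theta+k\tau|}$. Its sum over $k$ thus lies between $0$ and $4\kappa/(1-e^{-\tau})<7\kappa$. To the first bracket we apply (\ref{eq:poisson}), for even and odd $k$ separately. With $\ell=\log\kappa$, this yields
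\begin{equation}\label{eq:split}
0\le\Phi(\theta,A,B)-\Phi_0-R(\ell+\theta,A)-R(\ell-\theta,B)\le7\kappa,
\end{equation}
where
\[
R(\xi,A)=-\frac{\log(1-A^2)}{2\tau}+P(\xi+\log(1+A))+P(\xi+\tau+\log(1-A)).
\]

We next estimate $P$. We have $\tau=0.96242\ldots$, $\omega=3.26425\ldots$ and $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$. The first harmonic of $P$ is therefore $a_1\cos(\omega(\xi-\xi_0))$ for some real $\xi_0$, with
\[
0.0085<a_1=|\Gamma(i\omega)|/\tau<0.0086.
\]
Moreover $|\Gamma(2i\omega)|<3.5\cdot10^{-5}$, and $|\Gamma(i(m+1)\omega)|\le e^{-\pi\omega/2}|\Gamma(im\omega)|$ for $m\ge1$, where $e^{-\pi\omega/2}<0.006$. So the remaining harmonics contribute less than $4\cdot10^{-5}$ in absolute value.

Put $D=-\log(1-A^2)\ge0$ and $\psi=\omega(\xi-\xi_0)$. Using $\omega\tau=\pi$ and the formula for a difference of cosines, we get
\begin{equation}\label{eq:R}
\left|R(\xi,A)-\frac D{2\tau}+2a_1\sin\left(\psi-\frac{\omega D}2\right)\sin(\omega\,{\rm artanh}\,A)\right|\le8\cdot10^{-5}.
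\end{equation}
We use this in two cases.

If $\xi\in\xi_0+\tau\ZZ$, then $\psi\in\pi\ZZ$ and $|\sin(\psi-\omega D/2)|\le\omega D/2$. Since $a_1\omega<1/(2\tau)$, (\ref{eq:R}) gives
\begin{equation}\label{eq:Rlow}
R(\xi,A)\ge-8\cdot10^{-5}\qquad\text{for all }|A|<1.
\end{equation}

If $\xi\in\xi_0+\tau/2+2\tau\ZZ$ and $A=1/20$, then $\sin(\psi-\omega D/2)=\cos(\omega D/2)>0.999$. In addition $\sin(\omega\,{\rm artanh}\,A)>0.162$ and $D/(2\tau)<0.00131$. Hence
\begin{equation}\label{eq:Rup}
R(\xi,\tfrac1{20})\le0.00131-0.00275+0.00008<-1.3\cdot10^{-3}.
\end{equation}

Since $e^{2\tau}<10$, we can choose $\kappa\in(10^{-5},10^{-4}]$ with $\ell\in\xi_0+\tau/2+2\tau\ZZ$. For $\theta=0$, (\ref{eq:split}) and (\ref{eq:Rup}) give
\[
\Phi\left(0,\tfrac1{20},\tfrac1{20}\right)\le\Phi_0-2.6\cdot10^{-3}+7\cdot10^{-4},
\]
which is the first claim. For $\theta\in\tau/2+\tau\ZZ$, both $\ell+\theta$ and $\ell-\theta$ lie in $\xi_0+\tau\ZZ$. The second claim then follows from (\ref{eq:split}) and (\ref{eq:Rlow}).\hfill$\blacksquare$

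\end{document}
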